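\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\JJ{\mathcal{J}}
\def\GG{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Hol{\mathrm{Hol}}

\title{Regression of elliptic objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic object in the sense of Segal is a 2-dimensional conformal field theory whose worldsheets carry a map to a manifold. In this paper we recover target space geometry from an arbitrary smooth, unitary elliptic object with a unique vacuum. We prove that the theories over the points of a connected manifold are all isomorphic, and form a bundle with a canonical connection whose curvature is generated by currents. This gauge field necessarily satisfies the string condition in de Rham cohomology. Further, we prove that two elliptic objects with the same gauge field differ by a unique classical sigma model, i.e., by a symmetric 2-tensor and a B-field. No rationality is assumed. For theories without currents on simply-connected manifolds we obtain a complete list of all such elliptic objects.
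\end{abstract}

\tableofcontents

\section{Introduction}

This article is motivated by the functorial approach to 2-dimensional field theories with a target space $M$. In this approach one assigns a vector space to every loop in $M$, and an operator to every surface $\Sigma$ with a smooth map $\phi:\Sigma\to M$. If the operators depend on a conformal structure on $\Sigma$, such an assignment is called an \emph{elliptic object}. Segal introduced elliptic objects as candidates for the cocycles of elliptic cohomology \cite{Seg88}, and they are the starting point of the Stolz-Teichner programme \cite{ST04,ST11}. Restriction to the constant maps at a point $x\in M$ gives an ordinary conformal field theory, the \emph{fibre} over $x$.

In dimension one, smooth topological field theories over $M$ are the same as vector bundles with connection \cite{BEP23,LS21}. In dimension two, a comparable description is known for topological theories of rank one. Bunke-Turner-Willerton showed that the thin homotopy invariant ones correspond to gerbes with connection, or ``B-fields'' \cite{BTW04}. Bunk and Waldorf proved that B-fields and D-branes can be recovered from their transgression to spaces of loops and paths \cite{BW21a}, a process called \emph{regression}, and they constructed the corresponding reflection-positive open-closed field theories \cite{BW21b}.

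For elliptic objects the state spaces are infinite-dimensional. The examples that have been proposed couple a theory with current algebra symmetry to a principal bundle with connection and string structure \cite{Seg88,ST04}. The definition, however, mentions no gauge group, no currents and no string structure. It also seems to allow the fibre to move in a moduli space of conformal field theories. It is thus a basic question which geometry on $M$ an arbitrary elliptic object contains, and whether that geometry determines it.

In this article we answer this question for \emph{unitary elliptic objects}. These are smooth and reflection-positive, and their fibres have discrete spectrum and a unique vacuum; see Definition~\ref{def:eo}. Throughout, $M$ is a connected smooth manifold. We denote by $\g_x$ the Lie algebra of currents of the fibre over $x$, i.e., of its states of weights $(1,0)$ and $(0,1)$. Our first result is that the fibre cannot move, and that a gauge field appears by itself.

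\begin{maintheorem}\label{th:1}
Let $E$ be a unitary elliptic object over $M$.
\begin{enumerate}[(a)]
\item The weight spaces of the fibres form smooth hermitian vector bundles over $M$. They carry a canonical unitary connection $\nabla$ whose parallel transport is an isomorphism of conformal field theories. In particular, all fibres are isomorphic.
\item The curvature of $\nabla$ is the zero mode of a unique 2-form $F\in\Omega^2(M,\g)$.
\end{enumerate}
\end{maintheorem}

Part (a) is proved in Section~\ref{sec:bundle} and part (b) in Section~\ref{sec:curv}. We call the family of fibres together with $\nabla$ the \emph{gauge field} of $E$. Applied to $M\times\R$, part (a) shows that concordant unitary elliptic objects have isomorphic fibres. For instance, the free boson on a circle of non-constant radius is not the family of fibres of any unitary elliptic object.

Not every gauge field occurs. Let $\langle-,-\rangle$ be the invariant form on $\g$ given by the level on the left-moving currents and by minus the level on the right-moving currents. In Section~\ref{sec:string} we prove that the string condition follows from the axioms.

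\begin{maintheorem}\label{th:2}
A unitary elliptic object determines a complex-valued symmetric 2-tensor $g$ and a complex-valued 3-form $H$ on $M$, and
\[
\dd H=\frac{1}{8\pi^2}\langle F\wedge F\rangle .
\]
\end{maintheorem}

This is the equation for the 3-form of a string connection \cite{Wal13}, and geometric string structures form a torsor over B-fields. Our main result is the corresponding statement for elliptic objects. We call a map $\phi:\Sigma\to M$ \emph{sitting} if it is constant near each boundary circle; this includes all maps from closed surfaces. We call two elliptic objects \emph{equivalent} if their fibres can be identified, unitarily and smoothly on the weight bundles, so that the amplitudes of all sitting maps agree. We write $S_\gamma(\phi)$ for the energy of $\phi$ with respect to a symmetric 2-tensor $\gamma$, and $\Hol_\GG(\phi)$ for the holonomy of a bundle gerbe $\GG$ around the surface capped off with discs.

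\begin{maintheorem}\label{th:3}
Let $E$ and $E'$ be unitary elliptic objects over $M$ with the same gauge field. Then there exist a unique real symmetric 2-tensor $\gamma$ and a hermitian bundle gerbe $\GG$ with connection, unique up to isomorphism, such that
\[
E'(\Sigma,\phi)=e^{-S_\gamma(\phi)}\,\Hol_\GG(\phi)\,E(\Sigma,\phi)
\]
for all $\Sigma$ and all sitting maps $\phi$. Given $E$, every pair $(\gamma,\GG)$ occurs.
\end{maintheorem}

The proof is carried out in Section~\ref{sec:comparison}. It covers surfaces of all genera and maps in all homotopy classes. Thus, a unitary elliptic object contains nothing but a gauge field, a metric term and a B-field. If the fibre is the trivial theory, we see that the sigma model actions are the only examples, without assuming any form of thin homotopy invariance. More generally, we have the following.

\begin{maintheorem}\label{th:4}
Let $M$ be simply-connected. Equivalence classes of unitary elliptic objects over $M$ whose fibre has no currents are in bijection with isomorphism classes of triples $(C,\gamma,\GG)$. Here $C$ is a unitary elliptic object over the point without currents, $\gamma$ is a real symmetric 2-tensor, and $\GG$ is a hermitian bundle gerbe with connection.
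\end{maintheorem}

We point out the limits of these results. We do not construct elliptic objects with a prescribed non-flat gauge field. Theorem~\ref{th:2} is a necessary condition for their existence, and Theorem~\ref{th:3} classifies them whenever one exists. Our notion of equivalence compares amplitudes of sitting maps, and not the spaces assigned to non-constant loops. Finally, we treat neither supersymmetry nor D-branes.

Several of the mechanisms below have precursors. Behind Theorem~\ref{th:1}(a) is the observation in physics that position-dependent marginal couplings have a Weyl anomaly given by the Zamolodchikov metric \cite{Osb91,Gom16}. The 4-form of Theorem~\ref{th:2} is the sigma model anomaly \cite{MN85}, and our calculation of it is a variant of that of Polyakov-Wiegmann \cite{PW83}. Gr\"uter proved that conformally invariant first order Lagrangians consist of a metric and a 2-form \cite{Gru84}. These works start from a given local coupling. Here we have to show that the functorial axioms produce such a coupling, and that it determines the theory.

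This paper is organized as follows. In Section~\ref{sec:eo} we give the definitions and recall facts about currents. In Section~\ref{sec:bundle} we show that the first variation of an amplitude vanishes at constant maps, and we construct $\nabla$. In Section~\ref{sec:local} we define currents along arbitrary maps and express the first variation through them. In Section~\ref{sec:comparison} we integrate the resulting differential equation, and use a doubling argument to pass between homotopy classes.

\section{Elliptic objects}\label{sec:eo}

\subsection{The definition}

A \emph{bordism} is a compact Riemann surface $\Sigma$ with real-analytically parameterized boundary circles, each either incoming or outgoing. The parameterizations extend to holomorphic coordinates $z$, in which $\Sigma$ is $\{|z|\geq1\}$ near an incoming circle and $\{|z|\leq 1\}$ near an outgoing circle. By a map $\phi:\Sigma\to M$ we mean the germ of a smooth map defined slightly beyond the boundary. It has a \emph{boundary germ} $(\C,S^1)\to M$ at each circle. The reflected bordism $\overline\Sigma$ has the conjugate complex structure and the coordinates $1/\bar z$, so that incoming and outgoing circles are exchanged.

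We allow a conformal anomaly. That is, we fix a smooth central extension of the category of bordisms by $\C^\times$, compatible with disjoint union, gluing and (antilinearly) reflection; an example is a power of the determinant line \cite{Seg04}. Bordisms are tacitly equipped with lifts to this extension, and amplitudes depend linearly on the lift.

We fix a lift of the outgoing unit disc $D$. For $|w|+|q|<1$, let $P(w,q)$ be $D$ with the interior of the image of $z\mapsto w+qz$ removed. We give it the lift for which gluing in $D$ reproduces $D$.

\begin{definition}\label{def:eo}
A \emph{unitary elliptic object} $E$ over $M$ consists of the following structure:
\begin{enumerate}[(1)]
\item A Hilbert space $\HH(\psi)$ for each germ $\psi:(\C,S^1)\to M$. We write $\HH_x$ if $\psi$ is constant at $x$.
\item For each bordism $\Sigma$ and each map $\phi:\Sigma\to M$, a Hilbert-Schmidt operator $E(\Sigma,\phi)$, the \emph{amplitude}, from the tensor product of the spaces of the incoming germs to that of the outgoing germs.
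\item An open cover of $M$ and, for each member $U$, a Hilbert space $\HH_U$ with unitary isomorphisms $\HH(\psi)\cong\HH_U$ for all germs with $\psi(S^1)\subset U$.
\end{enumerate}
We write $\Omega(\phi):=E(D,\phi)$ and $T(\phi;w,q):=E(P(w,q),\phi)$. We require the following axioms:
\begin{enumerate}[({EO}1),leftmargin=*]
\item Amplitudes are invariant under isomorphisms. Disjoint union corresponds to the tensor product, and gluing outgoing circles of one bordism to incoming circles of another corresponds to composition.
\item Amplitudes are smooth in the operator norm, in every finite-dimensional smooth family of bordisms and maps in which each boundary circle stays in a member of the cover.
\item $E(\overline\Sigma,\phi)=E(\Sigma,\phi)^*$ for all sitting maps $\phi$.
\item For each $x\in M$ we have $T(x;0,q)=q^{L_0}\bar q^{\bar L_0}$ for commuting, non-negative self-adjoint operators $L_0,\bar L_0$. The vector $\Omega_x:=\Omega(x)$ is non-zero and spans the kernel of $\Delta:=L_0+\bar L_0$.
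\end{enumerate}
\end{definition}

We denote inner products by $(-|-)$. After refining the cover we may assume that each $U$ is a convex coordinate domain, and we suppress the isomorphisms in (3). By (EO2), amplitudes are smooth functions on Fr\'echet spaces of maps, and their derivatives are continuous multilinear maps \cite{KM97}. We write $\partial_f$ for the derivative along a vector field $f$ along $\phi$.

For a map or function $\phi$ on $D$ we put $\phi_{w,r}(z):=\phi(w+rz)$ and $\phi_r:=\phi_{0,r}$, and we abbreviate $T_r(\phi):=T(\phi;0,r)$. Our choice of lifts gives
\begin{equation}\label{eq:glue}
T(\phi;w,r)\,\Omega(\phi_{w,r})=\Omega(\phi)
\quad\text{and}\quad
T(\phi;w,rs)=T(\phi;w,r)\,T_s(\phi_{w,r}).
\end{equation}

\subsection{The fibres and their currents}\label{sec:currents}

In this subsection we fix $x\in M$ and consider only the constant map. Since $r^\Delta$ is Hilbert-Schmidt for $r<1$, the operator $\Delta$ has discrete spectrum with finite multiplicities. We call its eigenvalues \emph{weights}.

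\begin{lemma}\label{lem:triang}
The operator $T(x;w,r)$ does not lower weights, and its diagonal block in weight $\delta$ is $r^\delta$.
\end{lemma}

\begin{proof}
For $0<s<1$ we have $s^\Delta T(x;w,r)=T(x;sw,r)s^\Delta$. Hence the block of $T(x;w,r)$ from weight $\delta$ to weight $\delta'$ is $s^{\delta-\delta'}$ times that of $T(x;sw,r)$. Now let $s\to0$.
\end{proof}

Let $\g_+$ and $\g_-$ be the eigenspaces of $(L_0,\bar L_0)$ for $(1,0)$ and $(0,1)$, and let $\g:=\g_+\oplus\g_-$. We \emph{insert} $j\in\g$ at a point $w$ of a coordinate disc in $\Sigma$ by removing a disc of small radius $\rho$ around $w$ and applying the amplitude of the remaining bordism to $\rho^{-1}j$. Let $\JJ(j)$ be this insertion, multiplied by $\dd w/2\pi\ii$ if $j\in\g_+$ and by $-\dd\bar w/2\pi\ii$ if $j\in\g_-$. We use the following standard facts about currents in a unitary conformal field theory.
\begin{enumerate}[(C1),leftmargin=*]
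\item $\JJ(j)$ is a coordinate-independent, operator-valued 1-form on the interior of $\Sigma$. It is holomorphic for $j\in\g_+$ and antiholomorphic for $j\in\g_-$.
\item $\g$ is a Lie algebra with a non-degenerate, invariant, symmetric bilinear form $\langle-,-\rangle$, and $\g_\pm$ are orthogonal ideals. Near an insertion of $j'$ at $w=0$, the principal part of $2\pi\ii\,\JJ(j)$ is the insertion of
\[
\big(\langle j,j'\rangle w^{-2}\Omega_x+w^{-1}[j,j']\big)\dd w
\quad\text{or}\quad
\big(\langle j,j'\rangle \bar w^{-2}\Omega_x-\bar w^{-1}[j,j']\big)\dd\bar w,
\]
for $j\in\g_+$ or $j\in\g_-$, respectively.
\item Let $\xi$ be a $\g$-valued function near $S^1$ with $\xi_+$ holomorphic and $\xi_-$ antiholomorphic. The integral of $\JJ(\xi)$ over a circle along which two bordisms are glued is obtained by placing an operator $Q(\xi)$ between their amplitudes. The modes $Q(z^nj)$ for $j\in\g_+$ and $Q(\bar z^nj)$ for $j\in\g_-$ lower the weight by $n$, and on a vector $v$ they are bounded by $C(1+|n|)\|(1+\Delta)v\|$.
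\end{enumerate}
We recall where these come from; see \cite{Seg04,Gaw99} for the framework. The M\"obius annuli generate two commuting unitary lowest weight representations of $\mathfrak{sl}_2$. For $j\in\g_+$ unitarity gives $\bar L_{-1}j=0$ and $L_1j=0$, which yields (C1). The expansion in (C2) is dictated by the weights. Contour deformation then shows that the modes form a unitary representation of an affine Lie algebra, and this implies the linear energy bounds in (C3), see \cite[Chapter 6]{CKLW18}.

The operator $Q(j)$ is the \emph{zero mode} of $j$. It satisfies $Q(j)\Omega_x=0$ and $Q(j)j'=[j,j']$. If $\xi_+$ is a polynomial in $z$ and $\xi_-$ a polynomial in $\bar z$, then (C2) and Lemma~\ref{lem:triang} give, on the disc,
\begin{equation}\label{eq:twopoint}
\big(\Omega_x\,\big|\,Q(\xi)\JJ(j)\big)=\frac{1}{2\pi\ii}\langle\dd\xi,j\rangle\,\|\Omega_x\|^2 .
\end{equation}

\begin{lemma}\label{lem:faithful}
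If $Q(j)=0$, then $j=0$.
\end{lemma}

\begin{proof}
We consider the torus $\C/(\Z+\ii t\Z)$, lifted so that its amplitude is $Z(t)=\mathrm{tr}(e^{-2\pi t\Delta})$, with an insertion of $j'\in\g_+$ at $0$. By (C1) and (C2),
\[
2\pi\ii\,\JJ(j)=\big(\langle j,j'\rangle Z(t)\,\wp(w)+c\big)\dd w+c'\,\dd\bar w .
\]
Both periods of this form vanish, because each is given by an insertion of $Q(j)$. Legendre's relation then gives $c'=\pi\langle j,j'\rangle Z(t)/t$. On the other hand, integrating both insertions over horizontal circles shows that $c'$ is a constant multiple of $\mathrm{tr}(Q(j_-)Q(j')e^{-2\pi t\Delta})$. This decays exponentially as $t\to\infty$, since the vacuum does not contribute, whereas $Z(t)\to1$. Thus $\langle j,j'\rangle=0$. The same argument applies to $j'\in\g_-$.
\end{proof}

\subsection{Classical sigma models}\label{sec:classical}

For a symmetric 2-tensor $\gamma$ on $M$ we put $S_\gamma(\phi):=\frac12\int_\Sigma\gamma(\dd\phi\wedge *\dd\phi)$. Let $\GG$ be a hermitian bundle gerbe with connection. We normalize its curvature $\eta$ so that the holonomy around the boundary of a 3-manifold $W\to M$ is $\exp(2\pi\ii\int_W\eta)$.

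Transgression produces a hermitian line bundle over the loop space, trivialized along constant loops, with a parallel transport along surfaces that is compatible with gluing \cite{Gaw88,Bry93,BW21b}. If $\gamma$ is real, then this parallel transport, multiplied by $e^{-S_\gamma}$, is a unitary elliptic object with one-dimensional state spaces. The isomorphisms in Definition~\ref{def:eo}(3) come from local trivializations of $\GG$. The tensor product with this object multiplies the amplitudes of sitting maps by $e^{-S_\gamma(\phi)}\Hol_\GG(\phi)$.

\section{The bundle of conformal field theories}\label{sec:bundle}

In this section and the next we fix a unitary elliptic object $E$.

\subsection{The first variation at constant maps}

The following result is the basis of all further arguments.

\begin{proposition}\label{prop:first}
Suppose $f$ has compact support in the interior of $\Sigma$, and $\phi$ is locally constant near the support of $f$. Then $\partial_fE(\Sigma,\phi)=0$.
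\end{proposition}

\begin{proof}
By a partition of unity and (EO1), it suffices to show $\partial_{ae}\Omega(x)=0$ for $e\in T_xM$ and real functions $a$ with compact support in the interior of $D$. For small real functions $a$ on the Riemann sphere we put
\[
Z(a):=E(S^2,x+ae)/E(S^2,x).
\]
The denominator is a non-zero multiple of $\|\Omega_x\|^2$, and the quotient does not depend on the lift. Hence $Z$ is invariant under the M\"obius group, and so is its Hessian $B$ at $a=0$.

The restriction of $B$ to $C_c^\infty(\C)$ is translation invariant, so it has a kernel $u(z-w)$ for a distribution $u$ on $\C$. Invariance under rotations and dilations implies that $u$ is radial and homogeneous of degree $-4$. In particular, $u=c|z|^{-4}$ away from the origin. The distribution $|z|^2u$ is homogeneous of degree $-2$, so it takes the same value on $\chi(z)$ and $\chi(2z)$ for every test function $\chi$. If $\chi$ is radial and equal to $1$ near $0$, we obtain
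\[
0=c\int_\C\frac{\chi(z)-\chi(2z)}{|z|^2}\,\dd^2z=2\pi c\log2 .
\]
Thus $c=0$, and $B$ vanishes on pairs of functions with disjoint compact supports in $\C$.

Now let $a$ be supported in the interior of $D$, and let $a^\theta(z):=a(1/\bar z)$. The supports of $a$ and $a^\theta$ are disjoint and miss the point $1$, which a M\"obius transformation moves to $\infty$. Hence $B(a,a^\theta)=0$. By (EO3),
\[
\|\Omega_x\|^2\,Z(ta+t'a^\theta)=\big(\Omega(x+t'ae)\,\big|\,\Omega(x+tae)\big).
\]
Differentiating in $t$ and $t'$ gives $\|\partial_{ae}\Omega(x)\|^2=0$.
\end{proof}

\subsection{The connection}

Let $X\in T_xM$ and $0<r<1$. We denote by $I_r$ the derivative of $T_r$ at the constant map $x$ along a vector field that equals $X$ near the inner circle and vanishes near the outer circle. We define $O_r$ with the roles of the two circles exchanged. By Proposition~\ref{prop:first}, neither depends on the choice of the vector field. We have $O_r=I_r^*$ by (EO3), and
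\begin{equation}\label{eq:IO}
\partial_X(r^\Delta)=I_r+O_r,\qquad
I_{rs}=s^\Delta I_r,\qquad
I_{rs}=I_s\,r^\Delta+s^\Delta\,\partial_X(r^\Delta).
\end{equation}
Here $\partial_X$ differentiates the operators $r^\Delta$ of the fibres, considered on $\HH_U$. The last two identities follow from \eqref{eq:glue}, by letting the vector field change from $X$ to $0$ in the inner and in the outer annulus, respectively.

\begin{lemma}\label{lem:spectrum}
The weights and their multiplicities do not depend on $x$, and the weight spaces form smooth vector bundles over $M$.
\end{lemma}

\begin{proof}
For $s=r$ the identities \eqref{eq:IO} give $I_rr^\Delta+r^\Delta O_r=0$. Hence the diagonal blocks of $\partial_X(r^\Delta)=I_r+O_r$ vanish, at every point and for every $X$.

Let $\lambda>0$ be an eigenvalue of $K:=r^\Delta$ at $x$. Near $x$, let $\Pi$ be the Riesz projection of $K$ for a small circle around $\lambda$. It is smooth and has finite rank, and
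\[
\partial_X\,\mathrm{tr}(\Pi K^m)=m\,\mathrm{tr}(\Pi K^{m-1}\partial_XK)=0
\]
for all $m\geq1$. So the eigenvalues of $K$ on the image of $\Pi$ are constant. Thus the multiplicity of each positive number is locally constant, and the eigenprojections are smooth. Finally, (EO2) applies to $T_r(x)$ with different members of the cover at the two circles. This shows that the transition functions are smooth.
\end{proof}

Let $v$ be a section of the bundle of weight $\delta$, and put $N_r:=I_rv+r^\Delta\partial_Xv$. By \eqref{eq:IO} we have
\[
N_{rs}=s^\Delta N_r
\quad\text{and}\quad
N_{rs}=r^\delta I_sv+s^\Delta\partial_X(r^\Delta v)=r^\delta N_s .
\]
For $s=r$ this shows that $N_r$ has weight $\delta$. Then it shows that
\[
\nabla_Xv:=r^{-\delta}N_r
\]
does not depend on $r$. It does not depend on $U$ either, since $N_r$ is the derivative of a curve in $\HH_x$. The Leibniz rule is clear, so $\nabla$ is a connection.

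Let $\phi_t$ be a smooth family of sitting maps, each locally constant on a fixed neighborhood of the boundary, and let $f$ be its derivative at $t=0$. We denote by $\nabla_fE(\Sigma,\phi_0)$ the derivative of the matrix coefficients of $E(\Sigma,\phi_t)$ between weight vectors that are parallel along the paths of boundary values. It is linear in $f$.

\begin{lemma}\label{lem:parallel}
If $\phi_0$ is locally constant near the support of $f$, then $\nabla_fE(\Sigma,\phi_0)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:first} we may assume that $f$ is supported in a thin collar $P(0,r)$ of one boundary circle. If the circle is incoming, then the derivative of the amplitude of the collar, applied to a parallel section, is $N_r=0$. If it is outgoing, we pass to adjoints and use $O_r=I_r^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}(a)]
We apply Lemma~\ref{lem:parallel} to families of constant maps. For an annulus it shows that $\nabla$ is unitary. So parallel transport along a path is a unitary operator $\HH_x\to\HH_y$. For a general bordism the lemma shows that this operator intertwines the amplitudes.
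\end{proof}

In particular, $\g_\pm$ are subbundles preserved by $\nabla$, and the bracket, the form $\langle-,-\rangle$, the modes and the vacuum are parallel. From now on we choose the lift of $D$ so that $\|\Omega_x\|=1$.

\section{Local operators}\label{sec:local}

In this section all maps defined on $D$ take values in a member $U$ of the cover. We say that a function of $\phi$ \emph{vanishes to first order at constant maps} if, along every smooth family $\phi_t$ with $\phi_0$ constant, its value and its first derivative vanish at $t=0$.

\subsection{Shrinking discs}

\begin{lemma}\label{lem:shrink}
The following hold locally uniformly in $w$ and in the parameters of a smooth family of maps $\phi$.
\begin{enumerate}[(a)]
\item The operators $T(\phi;w,r)$ stay bounded as $r\to0$. The derivatives of order $m$ of $T_{2^{-n}}(\phi)$ with respect to the parameters are $O(n^m)$.
\item $T(\phi;w,r)$ converges in norm to $\Omega(\phi)\,(\Omega_{\phi(w)}|-)$ as $r\to0$.
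\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T_{1/2}(\phi_{w,r})$ is smooth in $r\geq0$, and for $r=0$ it is $2^{-\Delta}$. So its norm is at most $1+Cr$. By \eqref{eq:glue}, $T(\phi;w,r)$ is a product of one operator from a bounded family and of such factors, whose radii form a geometric sequence. Hence the products of the norms of any of these factors are uniformly bounded. Together with the Leibniz rule this gives (a).

For (b) we fix $s<1$ and write $T(\phi;w,r)=T(\phi;w,r/s)\,T_s(\phi_{w,r/s})$. As $r\to0$, the second factor converges to $s^\Delta$. This differs from the projection onto $\Omega_{\phi(w)}$ by at most $s^\epsilon$, where $\epsilon>0$ is a lower bound for the positive weights. The first factor is bounded, and it sends $\Omega(\phi_{w,r/s})$, which converges to $\Omega_{\phi(w)}$, to $\Omega(\phi)$. Now let $s\to0$.
\end{proof}

\subsection{Currents along non-constant maps}

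So far, a current can only be inserted where $\phi$ is locally constant. A \emph{flattening} is a smooth map $c:D\to D$ that is the identity near $\partial D$ and is zero near a disc $\{|z|\leq\rho\}$. For $j\in\g_{\phi(0)}$ we put
\[
B_c(\phi,j):=\rho^{-1}\,T_\rho(\phi\circ c)\,j ,
\]
which does not depend on $\rho$. For two flattenings, the maps $\phi\circ c$ and $\phi\circ c'$ have the same boundary germs. By Proposition~\ref{prop:first}, $B_c-B_{c'}$ therefore vanishes to first order at constant maps.

We fix $c$ and let $c_n(z):=2^{-n}c(2^nz)$, extended by the identity.

\begin{lemma}\label{lem:J}
The limit $J(\phi,j):=\lim_nB_{c_n}(\phi,j)$ exists and is smooth in families, and $J-B_c$ vanishes to first order at constant maps. The limit does not change if the maps $c_n$ are formed from another flattening or in another holomorphic coordinate centered at $0$.
\end{lemma}

\begin{proof}
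By \eqref{eq:glue} we have
\[
(B_{c_{n+1}}-B_{c_n})(\phi,j)=2^n\,T_{2^{-n}}(\phi)\,(B_{c_1}-B_c)(\phi_{2^{-n}},j).
\]
In a smooth family, $(B_{c_1}-B_c)(\phi_r,j)$ is $r^2$ times a smooth function of $r$ and of the parameters. By Lemma~\ref{lem:shrink}(a), the derivatives of order $m$ of the displayed difference are $O(n^m2^{-n})$. So the telescoping series converges with all derivatives. Each of its terms vanishes to first order at constant maps.

The same estimate shows that $B_{c_n}$ changes only by $O(2^{-n})$ if, at the $n$-th step, $c$ is replaced by any member of a fixed compact smooth family of flattenings. Up to a shift of $n$, a coordinate change $h$ is a replacement of this kind. Indeed, it conjugates $c$ by $z\mapsto h(rz)/r$ with $r=2^{-n}$, and this map is smooth in $r\geq0$.
\end{proof}

Now let $\phi:\Sigma\to M$ be arbitrary, $p$ an interior point and $j\in\g_{\phi(p)}$. We define $\JJ(j)$ at $p$ as the limit of the insertions for the maps flattened by $c_n$ around $p$. By Lemma~\ref{lem:J} and (C1) this does not depend on any choices. In a coordinate disc $D\subset\Sigma$ and for $j\in\g_+$, it is $E(\Sigma\setminus D,\phi)$ applied to
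\begin{equation}\label{eq:Jlocal}
\rho^{-1}\,T(\phi;w,\rho)\,J(\phi_{w,\rho},j),
\end{equation}
times $\dd w/2\pi\ii$. Hence every section $\xi$ of $\phi^*\g$ gives a smooth 1-form $\JJ(\xi)$. For $\phi^*\g$-valued 1-forms we write $\JJ[a\otimes\xi]:=a\wedge\JJ(\xi)$. Note that $\JJ[\alpha]$ depends only on
\[
\alpha'':=\alpha_+^{0,1}+\alpha_-^{1,0}.
\]

\begin{lemma}\label{lem:ward}
There is a smooth trilinear tensor $b$ on $M$ such that
\[
\dd\JJ(\xi)=\JJ[\nabla\xi]+b(\xi;\partial\phi,\bar\partial\phi)\,\dd^2z\cdot E(\Sigma,\phi)
\]
for all $\Sigma$, $\phi$ and $\xi$.
\end{lemma}

\begin{proof}
The difference $\dd\JJ(\xi)-\JJ[\nabla\xi]$ is linear over functions. So we may assume $\Sigma=D$ and $\xi=v\circ\phi$ for a section $v$ of $\g_+$; the case of $\g_-$ is analogous. Up to a constant, the value of the difference at $0$ is
\[
R(\phi):=\frac{\partial}{\partial\bar w}\Big|_{0}\Big(\rho^{-1}T(\phi;w,\rho)\,J\big(\phi_{w,\rho},v(\phi(w))\big)\Big)-J\big(\phi,\nabla_{\bar\partial\phi(0)}v\big).
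\]
It vanishes at constant maps by (C1). We claim that it does so to first order. Let $\phi=x+t\psi$. By Lemma~\ref{lem:J} we may replace $J$ by $B_c$. Then the large bracket is an amplitude of a disc with a hole at $w$. The variation of the map equals $\psi$ near the outer circle and the constant $\psi(w)$ near the inner circle. We split it into three parts:
\begin{itemize}
\item A part supported in an outer collar, independent of $w$. It contributes a fixed bounded operator applied to the insertion of $v(x)$ at $w$, and this is holomorphic in $w$.
\item A part supported in the interior. It contributes nothing.
\item A part supported in an inner collar. Together with the variation of $v$, it contributes the insertion of $\nabla_{\psi(w)}v$ at $w$, by definition of $\nabla$.
\end{itemize}
The $\bar w$-derivative of the last contribution cancels the $t$-derivative of the second term of $R$. This proves the claim.

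Thus $R(\phi_r)=r^2R_2+O(r^3)$, where $R_2$ is quadratic in $\dd\phi(0)$ with coefficients that depend smoothly on $\phi(0)$. Since $R$ is the coefficient of a 2-form, we have $R(\phi)=r^{-2}T_r(\phi)R(\phi_r)$. By Lemma~\ref{lem:shrink}(b), the limit $r\to0$ gives
\[
R(\phi)=(\Omega_{\phi(0)}|R_2)\,\Omega(\phi).
\]
The scalar factor is invariant under rotations of the disc, so it is bilinear in $\partial\phi(0)$ and $\bar\partial\phi(0)$.
\end{proof}

\subsection{The first variation at arbitrary maps}

For $\phi:D\to U$ and $f$ with compact support in the interior of $D$, we write $W(\phi;f):=\partial_f\Omega(\phi)$. If $f$ is supported in the open disc of radius $r$ around $w$, then
\begin{equation}\label{eq:Wnat}
W(\phi;f)=T(\phi;w,r)\,W(\phi_{w,r};f_{w,r}).
\end{equation}
We know that $W$ vanishes at constant maps. The next term of its expansion is a current.

\begin{lemma}\label{lem:F}
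There is a smooth $\g$-valued 2-tensor $F$ on $M$ such that
\[
\frac{\dd}{\dd t}\Big|_0W(x+t\ell;f)=-\int_D\JJ[F_x(f,\dd\ell)]
\]
for all real linear maps $\ell:\C\to T_xM$. Here $\JJ$ is taken at the constant map $x$.
\end{lemma}

\begin{proof}
We fix $\ell$ and $e\in T_xM$, and denote the left hand side for $f=ae$ by $u(a)$. We have $\ell_{w,r}=\ell(w)+r\ell$, and $W$ vanishes at all constant maps. So \eqref{eq:Wnat} gives
\begin{equation}\label{eq:ucov}
u(a)=r\,T(x;w,r)\,u(a_{w,r}).
\end{equation}

Consider any non-zero $\HH_x$-valued distribution $u$ satisfying \eqref{eq:ucov}. Let $\delta$ be the least weight in which it has a non-zero component $u_\delta$. By Lemma~\ref{lem:triang}, $u_\delta(a)=r^{1+\delta}u_\delta(a_{w,r})$. Varying $w$ while keeping $a_{w,r}$ fixed shows that $u_\delta$ is locally translation invariant. So $u_\delta(a)=(\int a)\,j$ for a vector $j$. Since $\int a=r^2\int a_{w,r}$, we obtain $\delta=1$.

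For $j$ of weight one, the integral of $a(w)$ against the insertion of $j$ at $w$ also satisfies \eqref{eq:ucov}, and its component of weight one is $(\int a)\,j$. Its difference with $u$ has no component of weight one, and hence vanishes by the preceding paragraph.

We have found a vector $j(e,\ell)$ of weight one that is bilinear in $e$ and $\ell$. Rotating the disc by $q\in S^1$ gives $j(e,\ell)=q^{L_0-\bar L_0}j(e,\ell\circ q)$. So the part of $j$ that is linear in $\bar\partial\ell$ lies in $\g_+$, and the part that is linear in $\partial\ell$ lies in $\g_-$. This defines $F_x$. It is smooth in $x$, since $j$ is the weight one component of $u(a)$ for $\int a=1$.
\end{proof}

\begin{proposition}\label{prop:var}
For all $\Sigma$ and $\phi$, and all $f$ with compact support in the interior of $\Sigma$, we have
\begin{equation}\label{eq:var}
\partial_fE(\Sigma,\phi)=-\int_\Sigma\JJ[F(f,\dd\phi)]+\sigma(f)\,E(\Sigma,\phi).
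\end{equation}
Here $\sigma(f)$ is the integral of a 2-form that is given in coordinates by
\begin{equation}\label{eq:sigma}
f^i\big(a_{ij}(\phi)\,\partial\bar\partial\phi^j+c_{ijk}(\phi)\,\partial\phi^j\bar\partial\phi^k\big)\,\dd^2z,
\end{equation}
with smooth functions $a_{ij}$, $c_{ijk}$ that depend only on $E$ and the chart of $M$. For families of sitting maps, \eqref{eq:var} holds with $\nabla_f$ in place of $\partial_f$.
\end{proposition}

\begin{proof}
We begin with the disc, and put $R(\phi;f):=W(\phi;f)+\int\JJ[F(f,\dd\phi)]$. This is smooth in families and satisfies \eqref{eq:Wnat}. We choose a function $\chi$ with compact support in the interior of $D$ whose translates under $\Z+\ii\Z$ sum to $1$. For small $r$ we obtain
\begin{equation}\label{eq:riemann}
R(\phi;f)=\sum_{w\in r(\Z+\ii\Z)}T(\phi;w,r)\,R(\phi_{w,r};\chi f_{w,r}).
\end{equation}
By Proposition~\ref{prop:first} and Lemma~\ref{lem:F},
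\[
R(\phi_{w,r};\chi f_{w,r'})=r^2\,\tilde R(w,r,r')
\]
for a smooth function $\tilde R$. So \eqref{eq:riemann} is a Riemann sum. By Lemma~\ref{lem:shrink}(b) its limit for $r\to0$ is $\sigma(f)\Omega(\phi)$, where
\[
\sigma(f):=\int\big(\Omega_{\phi(w)}\,\big|\,\tilde R(w,0,0)\big)\,\dd^2w .
\]
The integrand is linear in $f(w)$. By Taylor's formula it is the sum of a term linear in the second derivatives of $\phi$ at $w$ and a term quadratic in the first derivatives.

On small discs we have $\Omega(\phi)\neq0$, so $\sigma$ is determined by $R$. Hence it does not depend on the coordinates. Invariance under rotations leaves only the terms in \eqref{eq:sigma}. The formula for general $\Sigma$ follows by a partition of unity and (EO1). The last claim follows from Lemma~\ref{lem:parallel}, since both integrands vanish where $\phi$ is locally constant.
\end{proof}

\subsection{The curvature}\label{sec:curv}

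Next we identify the tensors $F$ and $b$.

\begin{lemma}\label{lem:wardfinal}
The tensor $F$ is alternating, and we have the Ward identity
\begin{equation}\label{eq:ward}
\dd\JJ(\xi)=\JJ[\nabla\xi]-\frac{1}{2\pi\ii}\langle\xi,\phi^*F\rangle\,E(\Sigma,\phi).
\end{equation}
\end{lemma}

\begin{proof}
Let $a,a'$ be functions with compact support in the interior of $D$, and let $e,e'\in T_xM$. By \eqref{eq:var} and Lemma~\ref{lem:triang}, the weight one component of $\partial_{a'e'}\partial_{ae}\Omega(x)$ is
\[
-\frac{1}{2\pi\ii}\Big(\int a\,\dd a'\wedge\dd z\Big)F_+(e,e')+\frac{1}{2\pi\ii}\Big(\int a\,\dd a'\wedge\dd\bar z\Big)F_-(e,e').
\]
The second derivative is symmetric, and both integrals are antisymmetric in $a$ and $a'$. So $F$ is alternating.

Now let $\phi=x+tf$ with $f$ compactly supported. By \eqref{eq:var},
\[
\Omega(\phi)\equiv-\frac{t^2}{2}\int\JJ[F_x(f,\dd f)]+O(t^3)\pmod{\C\Omega_x}.
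\]
Let $v$ be a section of $\g_+$ with $\nabla v=0$ at $x$, let $p$ be a polynomial in $z$, and put $\xi:=p\cdot(v\circ\phi)$. We integrate the identity of Lemma~\ref{lem:ward} over $D$ and take the inner product with $\Omega_x$. The term $\JJ[\nabla\xi]$ contributes $O(t^3)$, because $\nabla_{\dd\phi}v=O(t^2)$ and the vacuum component of an insertion vanishes at $t=0$. The boundary term is $(\Omega_x|Q(\xi)\Omega(\phi))$. Using \eqref{eq:twopoint} and writing $\xi_0:=p\,v(x)$, the coefficients of $t^2$ give
\[
\int b(\xi_0;\partial f,\bar\partial f)\,\dd^2z
=-\frac{1}{4\pi\ii}\int\langle F_x(f,\dd f)\wedge\dd\xi_0\rangle
=-\frac{1}{2\pi\ii}\int\langle\xi_0,f^*F_x\rangle .
\]
It remains to see that a bilinear form $\beta$ with $\int p\,\beta(\partial f,\bar\partial f)\,\dd^2z=0$ for all $p$ and $f$ vanishes. Taking $p=1$ and $f=ae$ shows that $\beta$ is alternating. Taking $p=z$ and $f=ae+a'e'$ then gives $\beta(e,e')\int z\,\dd a\wedge\dd a'=0$, so $\beta=0$. The case of $\g_-$ is analogous.
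\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}(b)]
Let $\chi$ be a function on the annulus $P(0,r)$ that is $1$ near the inner circle and $0$ near the outer circle. We consider the sitting maps $\phi=x+\chi\,(t_1X+t_2Y)$ and a section $v$ of a weight bundle. With $\partial_k:=\partial/\partial t_k$, Proposition~\ref{prop:var} gives
\[
\partial_k\big(T_r(\phi)v\big)=T_r(\phi)\nabla_kv-\Big(\int\JJ[F(\partial_k\phi,\dd\phi)]\Big)v+\sigma(\partial_k\phi)\,T_r(\phi)v .
\]
We differentiate once more at $t=0$ and antisymmetrize. This yields
\[
0=r^\Delta\,\mathrm{curv}(\nabla)(X,Y)\,v+\Big(\int\dd(\chi^2)\wedge\JJ(F(X,Y))\Big)v+\lambda\,r^\Delta v,
\]
where the scalar $\lambda$ does not depend on $v$. By Stokes' Theorem the integral is $-r^\Delta Q(F(X,Y))$. Taking for $v$ the parallel section $\Omega$ shows $\lambda=0$. Thus
\[
\mathrm{curv}(\nabla)=Q(F).
\]
By Lemma~\ref{lem:faithful} this equation determines $F$.
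\end{proof}

In particular, the curvature of $\g$ is $[F,-]$. Lemma~\ref{lem:faithful} and the Bianchi identity for $\nabla$ also give $\dd^\nabla F=0$.

\subsection{The string condition}\label{sec:string}

The following proposition defines $g$ and $H$ and proves Theorem~\ref{th:2}.

\begin{proposition}\label{prop:gH}
There exist a unique complex symmetric 2-tensor $g$ and a unique complex 3-form $H$ such that
\[
\sigma(f)=-\partial_fS_g(\phi)+2\pi\ii\int_\Sigma\phi^*(\iota_fH).
\]
Moreover, $\dd H=\frac{1}{8\pi^2}\langle F\wedge F\rangle$.
\end{proposition}

\begin{proof}
We split the proof into three parts. We work with maps $\phi:S^2\to M$ close to a constant map, so that $Z(\phi):=E(S^2,\phi)\neq0$, and we regard $\sigma$ as a 1-form on the space of these maps.

Part I: the differential of $\log Z$. The operator $\xi\mapsto(\nabla\xi)''$ is elliptic. It is surjective at constant maps, because $\mathrm{H}^1(S^2,\mathcal O)=0$, and hence it is surjective nearby. So we can solve $(\nabla\xi)''=F(f,\dd\phi)''$, smoothly in families. We put $\Theta(f):=\int\langle\xi,\phi^*F\rangle$. Integrating \eqref{eq:ward} and using \eqref{eq:var} gives
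\begin{equation}\label{eq:dlog}
\dd\log Z=\sigma-\frac{1}{2\pi\ii}\Theta .
\end{equation}
Integrating \eqref{eq:ward} also shows that $\int\langle\zeta,\phi^*F\rangle=0$ whenever $(\nabla\zeta)''=0$.

Part II: the differential of $\Theta$. We consider a 2-parameter family $\Phi$, and put $\alpha_k:=F(\partial_k\phi,\dd\phi)$ and $F_{12}:=F(\partial_1\phi,\partial_2\phi)$. We choose $\xi_k$ with $(\nabla\xi_k)''=\alpha_k''$. The Bianchi identity reads
\[
\nabla_k(\phi^*F)=\dd^\nabla\alpha_k
\quad\text{and}\quad
\nabla_1\alpha_2-\nabla_2\alpha_1=-\nabla F_{12}.
\]
Further, we have $\nabla_k\nabla\xi=\nabla\nabla_k\xi+[\alpha_k,\xi]$. It follows that
\[
\zeta:=\nabla_1\xi_2-\nabla_2\xi_1+[\xi_1,\xi_2]+F_{12}
\]
satisfies $(\nabla\zeta)''=0$. Using Part I and integrating by parts, we get
\[
\dd\Theta(\partial_1,\partial_2)=\int-\big\langle F_{12}+[\xi_1,\xi_2],\phi^*F\big\rangle+\langle\alpha_1\wedge\nabla\xi_2\rangle+\langle\nabla\xi_1\wedge\alpha_2\rangle .
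\]
For reasons of type, $\langle(\alpha_1-\nabla\xi_1)\wedge(\alpha_2-\nabla\xi_2)\rangle=0$. So the last two terms add up to $\langle\alpha_1\wedge\alpha_2\rangle+\langle\nabla\xi_1\wedge\nabla\xi_2\rangle$. Finally, $\int\langle\nabla\xi_1\wedge\nabla\xi_2\rangle=\int\langle[\xi_1,\xi_2],\phi^*F\rangle$. Therefore,
\[
\dd\Theta(\partial_1,\partial_2)=\int\langle\alpha_1\wedge\alpha_2\rangle-\langle F_{12},\phi^*F\rangle
=-\frac12\int\iota_{\partial_2}\iota_{\partial_1}\Phi^*\langle F\wedge F\rangle .
\]
With \eqref{eq:dlog} we obtain
\begin{equation}\label{eq:dsigma}
\dd\sigma(\partial_1,\partial_2)=-\frac{1}{4\pi\ii}\int\iota_{\partial_2}\iota_{\partial_1}\Phi^*\langle F\wedge F\rangle .
\end{equation}

Part III: the form of $\sigma$. Let $L$ be the linearization in $\phi$ of the bracket in \eqref{eq:sigma}, so that $\dd\sigma(f_1,f_2)=\int(f_2\cdot Lf_1-f_1\cdot Lf_2)\,\dd^2z$. The right hand side of \eqref{eq:dsigma} contains no derivatives of $f_1$ and $f_2$. Hence $L$ differs from its formal transpose by an operator of order zero.

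The terms of order two show that $a_{ij}$ is symmetric. It transforms as a tensor, and we put $g:=a/4$. Then $\sigma+\dd S_g$ has the form \eqref{eq:sigma} with $a=0$, so its coefficients $c_{ijk}$ form a tensor. It still satisfies \eqref{eq:dsigma}. The terms of order one now give
\[
(c_{ijk}+c_{jik})\,\bar\partial\phi^k=0
\quad\text{and}\quad
(c_{ijk}+c_{kji})\,\partial\phi^j=0 .
\]
At a given point, the value of $\phi$ is arbitrary and $\dd\phi$ is an arbitrary small linear map. So $c$ is alternating, and this defines $H$. Uniqueness is clear from the construction. By Stokes' Theorem the left hand side of \eqref{eq:dsigma} is $2\pi\ii\int\iota_{\partial_2}\iota_{\partial_1}\Phi^*\dd H$. Since $f_1$ and $f_2$ are arbitrary, we obtain the formula for $\dd H$.
\end{proof}

\section{Comparison of elliptic objects}\label{sec:comparison}

In this section $E$ and $E'$ are unitary elliptic objects with the same gauge field. This means that their fibres are identified by unitary isomorphisms that intertwine the amplitudes of constant maps, are smooth on the weight bundles, and preserve $\nabla$. By Theorem~\ref{th:1}(b) they have the same 2-form $F$. We put
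\[
\gamma:=g'-g\quad\text{and}\quad\eta:=H'-H .
\]
By Proposition~\ref{prop:gH}, $\eta$ is closed. A \emph{pair} $(\Sigma,\phi)$ will be a bordism without closed components, together with a sitting map. We denote by $\hat\Sigma$ the closed surface obtained by capping off the boundary, and we extend $\phi$ constantly over the caps.

\subsection{Homotopies}

\begin{lemma}\label{lem:homotopy}
Let $(\Sigma,\phi_t)$, $t\in[0,1]$, be a smooth family of pairs, with associated map $\Phi:[0,1]\times\Sigma\to M$.
\begin{enumerate}[(a)]
\item If $E(\Sigma,\phi_0)=0$, then $E(\Sigma,\phi_1)=0$.
\item If $E'(\Sigma,\phi_0)=\lambda E(\Sigma,\phi_0)$, then
\[
E'(\Sigma,\phi_1)=\lambda\,\exp\Big(S_\gamma(\phi_0)-S_\gamma(\phi_1)+2\pi\ii\int\Phi^*\eta\Big)\,E(\Sigma,\phi_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We identify the fibres over the boundary values by parallel transport, and write $v_t:=E(\Sigma,\phi_t)$. We enlarge $\Sigma$ by collars and extend $\phi_t$ constantly. On a compact surface without closed components, a Cauchy-Riemann operator is surjective between Sobolev spaces. A continuous family of surjective operators between Hilbert spaces has a continuous family of right inverses. So there is a continuous family of sections $\xi_t$ with
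\[
(\nabla\xi_t)''=F(\dot\phi_t,\dd\phi_t)'' .
\]
They are smooth in the interior. Near the boundary circles of $\Sigma$ the right hand side vanishes, so there $\xi_{t,+}$ is holomorphic and $\xi_{t,-}$ is antiholomorphic.

By \eqref{eq:var}, \eqref{eq:ward} and Stokes' Theorem, the matrix coefficients of $v_t$ satisfy
\begin{equation}\label{eq:ode}
\dot v_t=A_tv_t+\sigma(\dot\phi_t)\,v_t,
\end{equation}
where
\[
A_tv:=\sum_{\text{in}}v\,Q(\xi_t)-\sum_{\text{out}}Q(\xi_t)\,v-\frac{1}{2\pi\ii}\Big(\int_\Sigma\langle\xi_t,\phi_t^*F\rangle\Big)v .
\]
The operator $A_t$ involves only the gauge field. Hence $v_t':=E'(\Sigma,\phi_t)$ satisfies the same equation with $\sigma'$ in place of $\sigma$. We put $\kappa(t):=\int_0^t(\sigma'-\sigma)(\dot\phi_\tau)\,\dd\tau$. By Proposition~\ref{prop:gH}, $\kappa(1)$ is the exponent in (b). Now let $u_t:=v_t$ in case (a) and $u_t:=e^{-\kappa(t)}v_t'-\lambda v_t$ in case (b). In both cases $u_t$ solves \eqref{eq:ode} with $u_0=0$, and we have to show $u_1=0$.

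We use Ovsyannikov's method \cite{Tre68}. Let $\|u\|_s$ be the Hilbert-Schmidt norm of $e^{s\Delta}ue^{s\Delta}$, where $\Delta$ denotes the total weight. We can split off constant collars at all boundary circles. So for small $s_0>0$ the norms $\|u_t\|_{s_0}$ are bounded by a constant $N$. After decreasing $s_0$, the $n$-th Laurent coefficients of $\xi_t$ are $O(e^{-2s_0|n|})$, uniformly in $t$. Then (C3) gives $\|A_tu\|_{s'}\leq C(s-s')^{-1}\|u\|_s$ for $0\leq s'<s\leq s_0$. After enlarging $C$ we obtain
\[
\|u_t\|_{s'}\leq\frac{C}{s-s'}\int_0^t\|u_\tau\|_s\,\dd\tau .
\]
Iterating this $n$ times with steps of size $s_0/n$ yields
\[
\|u_t\|_0\leq N\,\frac{(Cnt/s_0)^n}{n!}\leq N\,(Cet/s_0)^n .
\]
Thus $u_t=0$ for $t<s_0/(Ce)$. The constants do not depend on the initial time, so finitely many repetitions give $u_1=0$.
\end{proof}

\begin{lemma}
The tensors $\gamma$ and $\eta$ are real.
\end{lemma}

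\begin{proof}
Let $\phi=x+f$ be a sitting map on $D$ close to the constant map $x$. Let $S:=S_\gamma(\phi)$, and let $k$ be the integral of $\eta$ over the linear homotopy from $x$ to $\phi$. By Lemma~\ref{lem:homotopy}, the ratio of the amplitudes of $E'$ and $E$ is $e^{-S+2\pi\ii k}$ on $D$ and $e^{-S-2\pi\ii k}$ on $\overline D$. By (EO3) these two numbers are complex conjugate. Since $S$ and $k$ are small, both are real. As $x$ and $f$ are arbitrary, the claim follows.
\end{proof}

\subsection{Null-bordisms}

We say that a pair has \emph{phase} $\mu$ if
\[
E'(\Sigma,\phi)=\mu\,e^{-S_\gamma(\phi)}\,E(\Sigma,\phi).
\]
We need the following observation about \emph{long tubes}. Consider an annulus with two outgoing circles and a constant map $x$, and glue $P(0,r)$ to one of its circles. As $r\to0$, the operator $r^\Delta$ converges to the projection onto $\Omega_x$. An annulus with one cap is a disc, so the amplitude of this tube converges to a non-zero multiple of $\Omega_x\otimes\Omega_x$. Thus, when a constant tube in a bordism becomes long, the amplitude converges to a non-zero multiple of the amplitude in which the tube is replaced by two discs. The multiple is the same for $E$ and $E'$.

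\begin{proposition}\label{prop:bordism}
Suppose $\hat\Sigma$ is the boundary of a compact oriented 3-manifold $V$ without closed components, and $\phi$ extends to a smooth map $\Phi:V\to M$. Then the pair $(\Sigma,\phi)$ has phase $\exp(2\pi\ii\int_V\Phi^*\eta)$.
\end{proposition}

\begin{proof}
We may assume that $V$ is connected. By Lemma~\ref{lem:homotopy}(b) and Stokes' Theorem, the claim is invariant under homotopies of $\Phi$ whose restrictions to $\Sigma$ are sitting.

(1) Suppose $V$ is a ball. We contract $\Phi$ to a constant map, for which the claim holds by assumption. The homotopy can be made sitting by precomposing it with a self-map of $V$ that collapses a small neighborhood of each cap to a point.

(2) Suppose $V$ is a handlebody. We choose disjoint meridian discs that cut $V$ into a ball, and whose boundaries are real-analytic and miss the caps. After a homotopy, $\Phi$ is constant near each of these discs. Then $\Sigma$ is obtained by gluing constant annuli to a pair whose capped surface bounds the ball. The annuli have the same amplitudes in $E$ and $E'$, so the claim follows from (1).

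(3) In general, there are disjoint, properly embedded arcs in $V$ such that the complement of their tubular neighborhoods is a handlebody. Indeed, the complement of a regular neighborhood of the union of $\partial V$ and the 1-skeleton of a triangulation is a handlebody, and this neighborhood is a collar with 1-handles attached. We may assume that the arcs miss the caps, and that $\Phi$ is constant near each arc. For each arc we remove small discs around its two end points from $\Sigma$ and glue in a constant tube. Whatever the lengths of the tubes, the resulting pair has the claimed phase by (2). Now we let the tubes become long.
\end{proof}

\subsection{The bundle gerbe}

We call a pair \emph{visible} if $E(\Sigma,\phi)\neq0$. Visible pairs are closed under disjoint union and reflection.

\begin{lemma}\label{lem:phase}
Every pair has a phase $\mu\in\mathrm U(1)$. On visible pairs it is unique, multiplicative under disjoint union, and inverted by reflection.
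\end{lemma}

\begin{proof}
The capped surface of $\Sigma\sqcup\overline\Sigma$ bounds $[0,1]\times\hat\Sigma$, and $\phi$ extends by the projection to $\hat\Sigma$. The integral of $\eta$ over this extension vanishes. By Proposition~\ref{prop:bordism} and (EO3),
\[
E'(\Sigma,\phi)\otimes E'(\Sigma,\phi)^*=e^{-2S_\gamma(\phi)}\,E(\Sigma,\phi)\otimes E(\Sigma,\phi)^* .
\]
Two vectors $u,u'$ with $u'\otimes\bar u'=u\otimes\bar u$ differ by an element of $\mathrm U(1)$. The remaining claims follow from (EO1) and (EO3).
\end{proof}

\begin{lemma}\label{lem:visible}
Every class in $\mathrm H_2(M,\Z)$ is represented by a visible pair.
\end{lemma}

\begin{proof}
We represent the class by a map from a closed, connected, oriented surface that is constant near a disc. Let $S$ be the complement of this disc. Let $\Sigma$ be the double of $S$ with the doubled map, and remove from its second half a small disc near which the map is constant. Then $\hat\Sigma$ bounds the handlebody $[0,1]\times S$, over which the map extends.

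We choose any complex structure. As in part (2) of the proof of Proposition~\ref{prop:bordism}, we deform the map so that it is constant near the meridians, and we insert long tubes there. The amplitude converges to a non-zero multiple of the amplitude of a disc with a null-homotopic map. The latter is non-zero by Lemma~\ref{lem:homotopy}(a). So there is a complex structure on $\Sigma$ for which the deformed map is visible. By Lemma~\ref{lem:homotopy}(a) the doubled map is then visible, too.

We cut $\Sigma$ along a real-analytic circle in the constant neck between the two halves. By (EO1) the first half is visible, and it represents the given class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
First we show that $\eta$ has integral periods. Every class in $\mathrm H_3(M,\Z)$ is represented by a map from a closed, connected, oriented 3-manifold, which we may assume to be constant near a ball. We remove this ball. The boundary is then a capped constant disc, which is visible and has phase $1$. By Proposition~\ref{prop:bordism} the period is an integer.

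Hence there is a hermitian bundle gerbe $\GG_0$ with connection of curvature $\eta$ \cite{Bry93}. By Proposition~\ref{prop:bordism}, the quotient $\mu/\Hol_{\GG_0}$ equals $1$ on visible pairs that are null-bordant. The oriented bordism group of $M$ in degree two is $\mathrm H_2(M,\Z)$. By Lemmas~\ref{lem:phase} and~\ref{lem:visible}, the quotient therefore defines a homomorphism $\mathrm H_2(M,\Z)\to\mathrm U(1)$. This is the holonomy of a flat bundle gerbe, and we let $\GG$ be its tensor product with $\GG_0$. The formula of Theorem~\ref{th:3} now holds for all visible pairs. For all other pairs both sides vanish, by Lemma~\ref{lem:phase}.

Next, let $\Sigma$ be closed and connected. If $\phi$ is constant on a disc, the formula follows by gluing. For arbitrary $\phi$ we choose a small coordinate disc $D\subset\Sigma$ and consider the flattened maps $\phi\circ c_n$. By Lemma~\ref{lem:shrink}(b),
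\[
\Omega(\phi\circ c_n)=T_{2^{-n}}(\phi)\,\Omega(\phi_{2^{-n}}\circ c)\longrightarrow\Omega(\phi),
\]
and the same holds for $E'$. So the amplitudes converge. The energy and the holonomy converge as well, because the maps $\phi\circ c_n$ are uniformly Lipschitz and differ from $\phi$ only on shrinking discs. This proves the formula in general.

Concerning uniqueness, the ratio of the two amplitudes on small discs determines $\gamma$ and the curvature of $\GG$. By Lemma~\ref{lem:visible} the formula then determines the holonomy of $\GG$, and hence its isomorphism class.

Finally, let $(\gamma,\GG)$ be given, and let $E'$ be the tensor product of $E$ with the classical sigma model of Section~\ref{sec:classical}. On sitting maps the factor $e^{-S_\gamma}\Hol_\GG$ equals $1$ to first order at constant maps. So $E'$ has the same fibres and the same connection as $E$, and it satisfies the formula.
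\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
To $(C,\gamma,\GG)$ we assign the tensor product of the classical sigma model with the elliptic object that ignores all maps and is given by $C$.

Suppose the fibre $C$ of $E$ has no currents. Then $\nabla$ is flat by Theorem~\ref{th:1}(b). Since $M$ is simply-connected, parallel transport identifies the gauge field of $E$ with the constant one. By Theorem~\ref{th:3}, $E$ is equivalent to an object in the image of our assignment.

Conversely, an equivalence between two objects in the image is an isomorphism of their fibres, and it preserves the vacuum. The amplitudes of discs are $e^{-S_\gamma}\Hol_\GG\cdot\Omega_x$. They determine $\gamma$, the curvature of $\GG$, and the holonomy of $\GG$ on representatives of all classes in $\pi_2(M)=\mathrm H_2(M,\Z)$. Hence they determine $\GG$ up to isomorphism.
\end{proof}

\section*{Table of Notation}
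\addcontentsline{toc}{section}{Table of Notation}

\begin{tabular}{ll}
$\Omega(\phi)$, $\Omega_x$ & the amplitude of the disc, and the vacuum over $x$\\
$T(\phi;w,r)$, $T_r(\phi)$ & the amplitude of the disc with a hole of radius $r$ at $w$, or at $0$\\
$\phi_{w,r}$, $\phi_r$ & the maps $z\mapsto\phi(w+rz)$ and $z\mapsto\phi(rz)$\\
$\Delta$ & the weight operator $L_0+\bar L_0$\\
$\g=\g_+\oplus\g_-$ & the left- and right-moving currents, with level form $\langle-,-\rangle$\\
$\JJ(\xi)$, $Q(\xi)$ & the insertion of a current, and its integral over a circle\\
$\alpha''$ & the part $\alpha_+^{0,1}+\alpha_-^{1,0}$ of a $\g$-valued 1-form\\
$\hat\Sigma$, $\overline\Sigma$ & the capped surface, and the reflected bordism
\end{tabular}

\end{document}
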